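\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The deviation of sub-gaussian random matrices \\ in arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $m\times n$ matrix with i.i.d.\ sub-gaussian rows. If $A$ is Gaussian, a theorem of Schechtman bounds the deviation of any norm of $Ax$, uniformly over a set $T$, by the Gaussian complexity of $T$. Vershynin asked whether this remains true for sub-gaussian matrices. We show that it does not, and we find the inequality that holds instead. Besides a necessary logarithmic factor, it has an additive term of order $m^{1/10}\log m$, and the exponent $1/10$ is optimal. For matrices of random signs, the optimal additive term is $\exp(\Theta(\sqrt{\log m}))$. The proofs rest on a new increment inequality: up to a logarithmic factor, any convex Lipschitz function of $Ax$ has sub-gaussian increments between directions in which the rows have the same marginal distribution.
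\end{abstract}

\maketitle

\section{Introduction}

The {\em sub-gaussian norm} $\|X\|_{\psi_2}$ of a random variable $X$ is the infimum of all $K>0$ with $\E\exp(X^2/K^2)\le 2$. For a random vector $a$ in $\R^n$, we write $\|a\|_{\psi_2}$ for the supremum of $\|\ip{a}{x}\|_{\psi_2}$ over unit vectors $x$. We consider $m\times n$ matrices $A$, with $m\ge3$, whose rows are independent copies of a vector $a$ satisfying
\begin{equation}\label{eq:A}
\E a=0,\qquad \|a\|_{\psi_2}\le K.
\end{equation}
The matrix is {\em isotropic} if $\E aa^{\mathsf T}=I$. Our upper bounds do not need this property, and all our examples have it.

A bounded set $T\subset\R^n$ has {\em Gaussian complexity}, radius and effective dimension
$$
\gamma(T):=\E\sup_{x\in T}|\ip{g}{x}|,\qquad \rad(T):=\sup_{x\in T}\|x\|_2,\qquad d(T):=\frac{\gamma(T)^2}{\rad(T)^2}\ge\frac2\pi .
$$
Here and below $g$ is a standard Gaussian vector of the appropriate dimension, and we exclude $T=\{0\}$. A norm $\|\cdot\|_E$ on $\R^m$ has Lipschitz constant and {\em Dvoretzky dimension}
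$$
b:=\max_{z\in S^{m-1}}\|z\|_E,\qquad \kappa:=\big(\E\|g\|_E/b\big)^2\in[2/\pi,m].
$$

When $A$ is a standard Gaussian matrix, a result of G.~Schechtman \cite{Sch} (see \cite[Theorem 11.1.5]{V}) gives, for every norm and every set,
\begin{equation}\label{eq:gauss}
\E\sup_{x\in T}\big|\|Ax\|_E-\E\|Ax\|_E\big|\le Cb\,\gamma(T).
\end{equation}
(The letters $C,c$ stand for positive absolute constants unless we say otherwise.) This inequality contains the Dvoretzky--Milman theorem and a two-sided form of Chevet's inequality. Its proof uses rotation invariance. C.~Liaw, A.~Mehrabian, Y.~Plan and R.~Vershynin \cite{LMPV} showed that for the Euclidean norm it nevertheless extends to all isotropic sub-gaussian matrices. Whether it extends for general norms was posed as an open problem in \cite[Remark 11.1.9]{V}; see also \cite{SW}.

We answer this question. Our upper bounds apply to every function $f:\R^m\to\R$ such that
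\begin{equation}\label{eq:f}
f\text{ is convex},\qquad |f(u)-f(v)|\le\|u-v\|_E\quad\text{for all }u,v\in\R^m.
\end{equation}
This covers $f=\|\cdot\|_E$. Taking $\|\cdot\|_E=b\|\cdot\|_2$, it also covers all convex $b$-Lipschitz functions.

\begin{theorem}[Deviation in an arbitrary norm]\label{thm:main}
Let $A$ and $f$ be as in \eqref{eq:A} and \eqref{eq:f}, and put $\Lambda:=\min(m^{1/10},\kappa^{1/6})$. For every bounded set $T\subset\R^n$,
\begin{equation}\label{eq:main}
\E\sup_{x\in T}|f(Ax)-\E f(Ax)|\le CKb\Big[\gamma(T)\sqrt{\log\big(e+m/d(T)\big)}+\rad(T)\,\Lambda\log m\Big].
\end{equation}
\end{theorem}

The first term dominates once $d(T)\ge m^{1/5}\log m$. In that range the Gaussian bound holds for all norms up to the factor $\sqrt{\log(e+m/d(T))}$, and this factor is necessary (Remark~\ref{rem:log}). For smaller sets, the Gaussian bound can fail by a power of $m$, and the power in \eqref{eq:main} is the right one.

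\begin{theorem}[The exponent $1/10$ is optimal]\label{thm:lower}
For every $m\ge C$ there exist $n$, an isotropic matrix $A$ as in \eqref{eq:A} with $K\le C$, a set $T\subset S^{n-1}$ with $\gamma(T)\le C$, and a norm with $b\le1$, such that
$$
\E\sup_{x\in T}\big(\|Ax\|_E-\E\|Ax\|_E\big)\ge c\,m^{1/10}.
$$
\end{theorem}

Thus the best constant in \eqref{eq:gauss} for matrices with i.i.d.\ rows and $K\le C$ lies between $cm^{1/10}$ and $Cm^{1/10}\log m$. For the most common ensembles the loss is much smaller.

\begin{theorem}[Independent entries]\label{thm:iid}
\leavevmode
\begin{enumerate}[(a)]
\item If the entries of $A$ are independent uniform signs, then \eqref{eq:main} holds with $\exp(C\sqrt{\log m})$ in place of $\Lambda\log m$.
\item For the same ensemble and every $m\ge C$, there exist $n$, a set $T\subset S^{n-1}$ with $\gamma(T)\le2$, and a norm with $b\le1$, such that
$$
\E\sup_{x\in T}\big(\|Ax\|_E-\E\|Ax\|_E\big)\ge\exp(c\sqrt{\log m}).
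$$
\item If the entries of $A$ are independent copies of a centered sub-gaussian variable $\xi$ that has a density, then \eqref{eq:main} holds with $C(\xi)\log^2m$ in place of $\Lambda\log m$.
\end{enumerate}
\end{theorem}

All these rates come from counting the distributions of the marginals $X_x:=\ip{a}{x}$. Let $W_2(X,Y)$ be the Wasserstein distance between the laws of $X$ and $Y$, that is, the least value of $\|X-Y\|_{L_2}$ over all couplings. Put
$$
\omega(p):=\sqrt{p\log(e+m/p)},\qquad p>0.
$$
The next result is our substitute for rotation invariance.

\begin{theorem}[Increments]\label{thm:incr}
Let $A$ and $f$ be as in \eqref{eq:A} and \eqref{eq:f}. For all $x,y\in\R^n$ and $p\ge1$,
$$
\|f(Ax)-f(Ay)\|_{L_p}\le CKb\,\omega(p)\|x-y\|_2+b\sqrt m\,W_2(X_x,X_y).
$$
\end{theorem}

The last term vanishes when $X_x$ and $X_y$ have the same law, whatever their joint distribution. The proof, in Section~\ref{s:incr}, exploits the fact that a stationary nearest-neighbor step on $\Z$ is automatically reversible.

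Let $H(T)$ be the logarithm of the least number of classes into which $T$ can be split so that $W_2(X_x,X_y)\le K\rad(T)/m$ within each class. We prove the following more informative form of Theorem~\ref{thm:main}.

\begin{theorem}[Moment and tail bounds]\label{thm:mom}
Under the assumptions of Theorem~\ref{thm:main}, for every $p\ge1$,
$$
\Big\|\sup_{x\in T}|f(Ax)-\E f(Ax)|\Big\|_{L_p}\le CKb\rad(T)\Big[\omega(d(T))+\omega(p)+\min\big(\Lambda\log m,\sqrt{H(T)\log m}\big)\Big].
$$
In particular, the supremum exceeds $e$ times the right side with probability at most $e^{-p}$.
\end{theorem}

Theorem~\ref{thm:main} is the case $p=1$. In the other direction, Proposition~\ref{prop:lower} builds a norm with large deviation from any large family of well separated marginal laws. One consequence is that, among symmetric isotropic row distributions, only rotation invariant ones can satisfy \eqref{eq:gauss} with a constant independent of $m$ (Remark~\ref{rem:rot}).

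\section{Applications}

\subsection{Embedding sets into normed spaces}

Let $T\subset S^{n-1}$ and $\e\in(0,1)$. Theorem~\ref{thm:main} shows that, with probability at least $0.99$,
$$
\big|\|Ax\|_E-\E\|Ax\|_E\big|\le\e K\,\E\|g\|_E\quad\text{for all }x\in T,
$$
provided that
$$
\kappa\ge C\e^{-2}\gamma(T)^2\log m+C\e^{-3}\log^3m .
$$
This is a sub-gaussian counterpart of the embedding theorem of \cite{Sch}. The leading term has the Gaussian dependence $\e^{-2}\gamma(T)^2$, and the second term does not involve $T$. The norm $x\mapsto\E\|Ax\|_E$ takes the place of the Euclidean norm, to which it is proportional in the Gaussian case.

\subsection{Convex losses that are not sums}

Let $F:\R^m\to\R$ be convex and $m^{-1/2}$-Lipschitz. Examples are the average of a convex $1$-Lipschitz loss over the coordinates, a normalized sorted $\ell_1$ norm, and the normalized distance to an arbitrary convex set. Let $T\subset B_2^n$ and $\e\in(0,1/2)$. By Theorem~\ref{thm:main},
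$$
\E\sup_{x\in T}|F(Ax)-\E F(Ax)|\le K\e
\quad\text{if}\quad
m\ge C\,\frac{\gamma(T)^2\log(1/\e)}{\e^2}+C\Big(\frac{\log(1/\e)}{\e}\Big)^{5/2}.
$$
By Theorem~\ref{thm:lower}, the exponent $5/2$ cannot be lowered.

For instance, suppose that $y=Ax_0+z$ with fixed noise $z$ and $x_0\in T$. We may apply this bound to $F(\cdot-z)$ on the set $T-x_0$. It follows that a minimizer of $F(Ax-y)$ over $T$ also minimizes the risk $\E F(Ax-y)$, up to an error of mean at most $CK\e$.

\section{Comparison with known results}

For the Euclidean norm and isotropic rows, \cite{LMPV} gives the bound $CK^2\gamma(T)$, and \cite{JLPY} gives the optimal dependence on $K$. Y.-C.~Sheu and T.-C.~Wang \cite{SW} studied $\ell_p$ norms for matrices with i.i.d.\ entries, with constants depending on $p$. These arguments use that a power of the norm is a sum of independent terms. Uniform estimates on the empirical distribution of the coordinates of $Ax$, such as those of D.~Bartl and S.~Mendelson \cite{BM2}, give information about permutation invariant functions. Theorem~\ref{thm:main} needs no structure of either kind. It is of course weaker than \cite{LMPV} for the Euclidean norm itself. The result of \cite{LMPV} also allows rows with different distributions, for which Theorem~\ref{thm:main} is false (Remark~\ref{rem:nonid}).

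Isomorphic embedding theorems for non-Gaussian matrices appear in \cite{MT,M,ALSS}. In \cite{BM1}, a special non-Gaussian ensemble is constructed that produces almost Euclidean sections of the optimal dimension. These works do not address the deviation of a given sub-gaussian matrix on an arbitrary set in an arbitrary norm.

For a single vector $x$, the sharp concentration of $f(Ax)$ is due to H.~Huang and K.~Tikhomirov \cite{HT}, and this is where the function $\omega$ comes from. One can combine their result with a net, Sudakov's inequality and the sub-gaussian Chevet inequality. For $T\subset S^{n-1}$ and $K,b\le C$, this gives a deviation of order $\gamma(T)+\kappa^{1/4}\gamma(T)^{1/2}$, up to logarithms. That bound matches \eqref{eq:gauss} only when $\gamma(T)^2\gtrsim\kappa$, and it leads to $\e^{-4}\gamma(T)^2$ in both applications above. We know of no better earlier estimate for arbitrary norms and sets.

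Several ingredients of our proofs are borrowed. Starting a generic chaining at a level determined by the moment follows \cite{D}. The count behind Lemma~\ref{lem:round} is a version of the classical $\e^{-1/2}$ entropy bound for convex functions of one variable \cite{B}. In Section~\ref{s:iid} we combine dissociated sets, as used in inverse Littlewood--Offord theory \cite{TV}, with the idea of covering sums of independent variables by matching moments \cite{DP}.

\section{Preliminaries}

If $X,Y,\dots$ are jointly distributed random variables, then $\bX,\bY,\dots$ denote vectors in $\R^m$ such that the tuples $(X_i,Y_i,\dots)$, $i\le m$, are independent copies of $(X,Y,\dots)$. In particular $Ax=\bX_x$. The quantile function of $X$ is $q_X(v):=\inf\{s:\Pp\{X\le s\}\ge v\}$. We use the standard identities $W_2(X,Y)=\|q_X-q_Y\|_{L_2(0,1)}$ and $\|q_X-q_Y\|_{L_1(0,1)}=\|F_X-F_Y\|_{L_1(\R)}$, where $F_X,F_Y$ are the distribution functions; see \cite{BL}.

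The function $\omega^2$ is concave and increasing, so $\omega$ is subadditive. Since $\log(e+2u)\le(1+\log2)\log(e+u)$, we also have $\omega(2p)\ge1.08\,\omega(p)$. Hence
\begin{equation}\label{eq:geom}
\sum_{0\le k\le l}\omega(2^k)\le C\omega(2^l).
\end{equation}

\subsection{Convex concentration}

\begin{theorem}[Talagrand \cite{T1}; see {\cite[Chapter 4]{L}}]\label{thm:tal}
Let $V\in\R^m$ have independent coordinates, each taking values in an interval of length $r$. If $f$ is convex and $1$-Lipschitz, then $\|f(V)-\E f(V)\|_{L_p}\le Cr\sqrt p$ for all $p\ge1$.
\end{theorem}

We reduce to bounded variables by truncation. Let $\|X\|_{\psi_2}\le\delta$, and put $r:=\delta\sqrt{\log(e+m/p)}$ and $R:=(|X|-r)_+$. On the event $|X|>r$ we have $R^2\le X^2-r^2$. Therefore $\E\exp(R^2/\delta^2)\le1+2p/m$, and so $\E\exp(\|\mathbf R\|_2^2/\delta^2)\le e^{2p}$. It follows that
\begin{equation}\label{eq:trunc}
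\sqrt m\,\|R\|_{L_2}+\big\|\|\mathbf R\|_2\big\|_{L_p}\le C\delta\sqrt p .
\end{equation}
Together with Theorem~\ref{thm:tal}, this gives the inequality of \cite{HT} in the form
\begin{equation}\label{eq:single}
\|f(\bX)-\E f(\bX)\|_{L_p}\le C\|X\|_{\psi_2}\,\omega(p)
\end{equation}
for convex $1$-Lipschitz $f$.

\subsection{Majorizing measures}

\begin{theorem}[Talagrand {\cite[Theorem 2.1.1]{T2}}]\label{thm:mm}
Every finite set $T\subset\R^n$ has successively finer partitions $\mathcal A_k$, $k\ge0$, with $|\mathcal A_k|\le2^{2^k}$ and
$$
\sup_{x\in T}\sum_{k\ge0}2^{k/2}\Delta_k(x)\le C\gamma(T).
$$
Here $\Delta_k(x)$ is the Euclidean diameter of the cell of $\mathcal A_k$ containing $x$.
\end{theorem}

We also need a standard consequence, which is \cite[Theorem 4.1]{LMPV} applied on the unit ball of the dual of $E$. If $V\in\R^m$ has independent centered coordinates with $\|V_i\|_{\psi_2}\le\delta$, then
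\begin{equation}\label{eq:chevet}
\big\|\|V\|_E\big\|_{L_p}\le C\delta b(\sqrt\kappa+\sqrt p),\qquad p\ge1.
\end{equation}

\begin{lemma}[Union bound]\label{lem:union}
Let $k_0\ge0$. For each $k\ge k_0$, let $\mathcal V_k$ be a family of at most $\exp(10\cdot2^k)$ nonnegative random variables $V$ with $\|V\|_{L_{2^k}}\le1$. Then $\Xi:=\sup_k\max_{V\in\mathcal V_k}V$ satisfies $\|\Xi\|_{L_{2^{k_0}}}\le C$.
\end{lemma}

\begin{proof}
We have $\E(e^{-11}\Xi)^{2^{k_0}}\le1+\sum_k\sum_{V\in\mathcal V_k}\E(e^{-11}V)^{2^k}\le1+\sum_ke^{-2^k}\le2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:incr}}\label{s:incr}

In this section $f$ is convex and $1$-Lipschitz. We begin with bounded displacements.

\begin{lemma}[Equal laws]\label{lem:equal}
Suppose that $X$ and $Y$ have the same law and that $|X-Y|\le r$ almost surely. Then $\|f(\bX)-f(\bY)\|_{L_p}\le Cr\sqrt p$ for all $p\ge1$.
\end{lemma}

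\begin{proof}
Call two random variables $U,V$ {\em linked} if, given some random element $\Theta$, they have the same conditional law, and this law is carried by an interval of length $2r$. In that case, given $\Theta_1,\dots,\Theta_m$, the vectors $\mathbf U$ and $\mathbf V$ have the same product distribution. Applying Theorem~\ref{thm:tal} conditionally to each of them, we get $\|f(\mathbf U)-f(\mathbf V)\|_{L_p}\le Cr\sqrt p$. So it is enough to join $X$ to $Y$ by three links.

Put $J:=\lfloor X/r\rfloor$ and $J':=\lfloor Y/r\rfloor$. These variables have the same law, and $|J-J'|\le1$. For each integer $j$,
$$
0=\Pp\{J\le j\}-\Pp\{J'\le j\}=\Pp\{J=j,\,J'=j+1\}-\Pp\{J=j+1,\,J'=j\}.
$$
Thus the pair $(J,J')$ is exchangeable.

Let $\nu_j$ be the law of $X$ given $J=j$. It is also the law of $Y$ given $J'=j$. Given $(X,Y)$, draw $\widetilde X$ from $\nu_J$ and $\widetilde Y$ from $\nu_{J'}$ independently. Then $X$ and $\widetilde X$ are linked by $\Theta=J$, while $\widetilde Y$ and $Y$ are linked by $\Theta=J'$. The pair $(\widetilde X,\widetilde Y)$ is exchangeable, and $|\widetilde X-\widetilde Y|\le2r$. Given the unordered pair $\Theta=\{\widetilde X,\widetilde Y\}$, each of the two variables is uniform on it. This is the third link.
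\end{proof}

\begin{proposition}[General pairs]\label{prop:pair}
For sub-gaussian random variables $X,Y$ with any joint law, and for $p\ge1$,
$$
\|f(\bX)-f(\bY)\|_{L_p}\le C\|X-Y\|_{\psi_2}\,\omega(p)+\sqrt m\,W_2(X,Y)\,\mathbf 1_{\{p<m\}}.
$$
\end{proposition}

\begin{proof}
Let $\delta:=\|X-Y\|_{\psi_2}$ and $r:=\delta\sqrt{\log(e+m/p)}$. Let $Y'$ be the point of $[X-r,X+r]$ nearest to $Y$. By \eqref{eq:trunc} applied to $X-Y$,
$$
\big\|\|\bY-\bY'\|_2\big\|_{L_p}\le C\delta\sqrt p,\qquad \sqrt m\,W_2(X,Y')\le\sqrt m\,W_2(X,Y)+C\delta\sqrt p .
$$
On an enlarged probability space, write $Y'=q_{Y'}(U)$ with $U$ uniform on $(0,1)$, and set $Y'':=q_X(U)$. The bound $|X-Y'|\le r$ implies $|q_X-q_{Y'}|\le r$. Hence $|Y'-Y''|\le r$, and moreover $\|Y'-Y''\|_{L_2}=W_2(X,Y')$. Theorem~\ref{thm:tal} for the Euclidean norm gives
$$
\big\|\|\bY'-\bY''\|_2\big\|_{L_p}\le\sqrt m\,W_2(X,Y')+Cr\sqrt p .
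$$
Finally, $X$ and $Y''$ have the same law and $|X-Y''|\le2r$. By Lemma~\ref{lem:equal}, $\|f(\bX)-f(\bY'')\|_{L_p}\le Cr\sqrt p$. Adding the three estimates and using $r\sqrt p=\delta\omega(p)$, we obtain the claim without the indicator. If $p\ge m$, then $\sqrt m\,W_2(X,Y)\le\delta\sqrt p$, so this term is absorbed by the first.
\end{proof}

Theorem~\ref{thm:incr} follows by applying the proposition to $f/b$, $X_x$ and $X_y$.

\section{Proof of Theorem~\ref{thm:mom}}

By scaling, we assume $K=b=\rad(T)=1$, and we write $d=d(T)=\gamma(T)^2$. By continuity we may take $T$ finite. By mollification we may take $f$ smooth.

We will use the following scheme. Let $2^{k_0}\ge d+p$. For $k\ge k_0$, let $\mathcal B_k$ be successively finer partitions of $T$ such that $\mathcal B_k$ refines the partition $\mathcal A_k$ of Theorem~\ref{thm:mm} and $|\mathcal B_k|\le\exp(3\cdot2^k)$. Choose a point in each cell, and let $\pi_kx$ be the point chosen in the cell of $\mathcal B_k$ containing $x$. Then $\pi_kx=x$ for large $k$. The points $\pi_kx$ and $\pi_{k+1}x$ lie in one cell of $\mathcal B_k$, and there are at most $\exp(6\cdot2^k)$ such pairs. Also,
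\begin{equation}\label{eq:sum}
\sum_{k\ge k_0}\omega(2^k)\Delta_k(x)\le C\gamma(T)\sqrt{\log(e+m/d)}=C\omega(d).
\end{equation}

\subsection{The bound in terms of $H(T)$}

Let $k_0$ be the least integer with $2^{k_0}\ge d+p+H(T)$. Let $\mathcal B_k$ be the common refinement of $\mathcal A_k$ and the partition defining $H(T)$. Proposition~\ref{prop:pair} gives
$$
\|f(A\pi_{k+1}x)-f(A\pi_kx)\|_{L_{2^k}}\le C\omega(2^k)\Delta_k(x)+m^{-1/2}\mathbf 1_{\{2^k<m\}}.
$$
By \eqref{eq:single}, the $L_{2^{k_0}}$ norm of $f(A\pi_{k_0}x)-\E f(A\pi_{k_0}x)$ is at most $C\omega(2^{k_0})$. An optimal coupling in each coordinate shows that $|\E f(Ax)-\E f(A\pi_{k_0}x)|\le m^{-1/2}$.

Divide the absolute value of each of these random variables by its $L_{2^k}$ norm, where $k$ is its level, and apply Lemma~\ref{lem:union}. Summing along the chain and using \eqref{eq:sum}, we find
$$
\sup_{x\in T}|f(Ax)-\E f(Ax)|\le C\,\Xi\,\big[\omega(d)+\omega(2^{k_0})+1\big]+1,\qquad\|\Xi\|_{L_p}\le C.
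$$
By subadditivity of $\omega$, this proves the bound with $\sqrt{H(T)\log m}$.

\subsection{Rounding in the convex order}

For general rows, $H(T)$ can be too large. We therefore enclose each marginal between two variables with few values. These differ from the marginal by up to $h$, but convexity makes the resulting error in the mean quadratic in $h$.

\begin{lemma}[Rounding]\label{lem:round}
Let $0<h\le1$ and $\|X\|_{\psi_2}\le1$. There are random variables $X^-$ and $X^+$, defined from $X$ and an independent uniform variable, with the following properties.
\begin{enumerate}[(i)]
\item We have $|X^\pm-X|\le h$. For $R\ge1$, each of $X^\pm$ takes at most $CR/h$ values in $[-R,R]$.
\item For $p\ge1$, the positive parts of $f(\bX^-)-f(\bX)$ and $f(\bX)-f(\bX^+)$ have $L_p$ norm at most $Ch\sqrt p$.
\item We have $\E f(\bX^-)\le\E f(\bX)\le\E f(\bX^+)\le\E f(\bX^-)+C\min(h^2\sqrt m,\,h\sqrt\kappa)$.
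\end{enumerate}
\end{lemma}

\begin{proof}
Let $N:=\lceil1/h\rceil$. Call the numbers $\frac12(j/N)^3$ and $1-\frac12(j/N)^3$, $1\le j\le N$, {\em levels}. Let $G$ be the union of $h\Z$ and the values of $q_X$ at the levels. The complement of $G$ consists of open intervals $I=(\alpha,\beta)$ of length at most $h$.

If $X\in G$, set $X^\pm:=X$. If $X\in I=(\alpha,\beta)$, set $X^-:=\E[X\mid X\in I]$, and choose $X^+\in\{\alpha,\beta\}$ at random with conditional mean $X$. Then (i) holds, and
$$
\E[X\mid X^-]=X^-,\qquad\E[X^+\mid X]=X.
$$
By convexity, $f(\bX)-f(\bX^+)\le\ip{\nabla f(\bX)}{\bX-\bX^+}$. Given $\bX$, the coordinates of $\bX-\bX^+$ are independent, centered and bounded by $h$. Hoeffding's inequality gives one half of (ii). The other half follows in the same way by conditioning on $\bX^-$.

The first two inequalities in (iii) are Jensen's inequality. The bound $Ch\sqrt\kappa$ is \eqref{eq:chevet} for $V=\bX^+-\bX^-$. It remains to prove the bound $Ch^2\sqrt m$. Put
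$$
\phi_i(s):=\E\,\partial_if(X_1^+,\dots,X_{i-1}^+,s,X_{i+1}^+,\dots,X_m^+),\qquad\sigma_i:=\|\phi_i(X^+)\|_{L_2}.
$$
Each $\phi_i$ is nondecreasing, and $\sum_i\sigma_i^2\le\E\|\nabla f(\bX^+)\|_2^2\le1$. By convexity and independence,
\begin{equation}\label{eq:gap}
\E f(\bX^+)-\E f(\bX^-)\le\sum_{i=1}^m\E\,\phi_i(X^+)(X^+-X^-).
\end{equation}

For an interval $I=(\alpha,\beta)$ with $p_I:=\Pp\{X\in I\}>0$, define
$$
\lambda_I:=\Pp\{X^+=\beta\mid X\in I\},\quad w_I:=p_I\lambda_I(1-\lambda_I),\quad v_I:=\min\big(\Pp\{X^+\le\alpha\},\Pp\{X^+\ge\beta\}\big).
$$
We claim that $w_I\le Chv_I^{2/3}$. The open interval with endpoints $\Pp\{X\le\alpha\}$ and $\Pp\{X<\beta\}$ has length $p_I$. It contains no level, because $q_X$ maps it into $I$. If it lies below the lowest level or above the highest, then $w_I\le p_I\le h^3$, and the claim follows from $w_I\le v_I$. Otherwise, up to reflection, it lies between $\frac12(j/N)^3$ and $\frac12((j+1)/N)^3$ for some $1\le j<N$. Then $v_I\ge\frac12(j/N)^3$ and $p_I\le4j^2/N^3$, and the claim follows again.

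On the event $X\in I$ we have $X^-=\alpha+\lambda_I(\beta-\alpha)$. Therefore
$$
\E\,\phi_i(X^+)(X^+-X^-)=\sum_Iw_I(\beta-\alpha)\big(\phi_i(\beta)-\phi_i(\alpha)\big)\le Ch^2\sum_Iv_I^{2/3}\big(\phi_i(\beta)-\phi_i(\alpha)\big).
$$
The intervals $(\phi_i(\alpha),\phi_i(\beta))$ are disjoint. For $s$ in such an interval, monotonicity gives $\Pp\{|\phi_i(X^+)|>|s|\}\ge v_I$. By Chebyshev's inequality, the last sum is at most
$$
\int_\R\min(1,\sigma_i^2/s^2)^{2/3}\,ds=8\sigma_i .
$$
We insert this in \eqref{eq:gap} and use $\sum_i\sigma_i\le\sqrt m$.
\end{proof}

\begin{lemma}[Counting discrete laws]\label{lem:count}
Let $R=C_0\sqrt{\log m}$ with $C_0$ a large absolute constant, and let $1\le M\le Cm$. Consider the laws of all random variables with sub-gaussian norm at most $3$ that take at most $M$ values in $[-R,R]$. They can be split into $\exp(CM\log m)$ classes of $W_2$-diameter at most $1/m$.
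\end{lemma}

\begin{proof}
Move the mass outside $[-R,R]$ to the origin. Round the atoms toward the origin to multiples of $1/(6m)$. Round their masses down to multiples of $1/(36m^2R^2M)$, and move the excess to the origin. Each operation changes the law by at most $1/(6m)$ in $W_2$, and there are at most $m^{CM}$ outcomes.
\end{proof}

\subsection{The bound in terms of $\Lambda$}

Set $h:=\Lambda^{-2}\sqrt{\log m}$, and assume for now that $h\le1$. This always holds if $\Lambda=m^{1/10}$, since $\log m\le m^{2/5}$. Construct $X_x^\pm$ for all $x\in T$ by Lemma~\ref{lem:round}, using one extra uniform variable for each row. By Lemma~\ref{lem:count}, $T$ has a {\em coarse partition} into at most $e^{H_0}$ classes, where
$$
H_0:=Ch^{-1}\log^{3/2}m=C\Lambda^2\log m,
$$
such that $W_2(X_x^+,X_y^+)\le1/m$ and $W_2(X_x^-,X_y^-)\le1/m$ within each class.

We also define a {\em fine partition} into at most $e^{H_1}$ classes.
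\begin{itemize}
\item If $\Lambda=m^{1/10}$, round each $X_x$ to the nearest multiple of $m^{-1/2}$ and apply Lemma~\ref{lem:count}. This gives $H_1:=C\sqrt m\log^{3/2}m$, with $W_2(X_x,X_y)\le2/\sqrt m$ within each class.
\item Otherwise $\Lambda=\kappa^{1/6}$. We use the trivial partition and set $H_1:=\kappa$.
\end{itemize}
In both cases, substituting the values of the parameters gives
\begin{equation}\label{eq:param}
\omega(H_0)+h\,\omega(H_1)+\min(h^2\sqrt m,\,h\sqrt\kappa)+\log m\le C\Lambda\log m .
\end{equation}
(In the first case $h\,\omega(H_1)\le Cm^{1/20}\log^{7/4}m$.)

Let $k_0$ and $k_1$ be the least integers with $2^{k_0}\ge d+p+H_0$ and $2^{k_1}\ge d+p+H_0+H_1$. Let $\mathcal B_k$ be $\mathcal A_k$ refined by the coarse partition for $k\ge k_0$, and also by the fine partition for $k\ge k_1$. Given $x\in T$, write $y=\pi_{k_0}x$ and $z=\pi_{k_1}x$. Then $f(Ax)-\E f(Ax)=S_1+\dots+S_5$, where
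\begin{gather*}
S_1=\sum_{k\ge k_1}\big[f(\bX_{\pi_{k+1}x})-f(\bX_{\pi_kx})\big],\qquad S_2=f(\bX_z)-f(\bX_z^+),\\
S_3=\sum_{k_0\le k<k_1}\big[f(\bX^+_{\pi_{k+1}x})-f(\bX^+_{\pi_kx})\big],\\
S_4=f(\bX_y^+)-\E f(\bX_y^+),\qquad S_5=\E f(\bX_y^+)-\E f(\bX_x).
\end{gather*}
We estimate these terms in turn.
\begin{enumerate}[1.]
\item The $k$th summand of $S_1$ has $L_{2^k}$ norm at most $C\omega(2^k)\Delta_k(x)+2\cdot\mathbf 1_{\{2^k<m\}}$. In the first case this is Proposition~\ref{prop:pair}. In the second it follows from \eqref{eq:f} and \eqref{eq:chevet}, since $2^k\ge\kappa$.
\item By Lemma~\ref{lem:round}(ii), the positive part of $S_2$ has $L_{2^{k_1}}$ norm at most $Ch\,\omega(2^{k_1})$.
\item By Proposition~\ref{prop:pair} and Lemma~\ref{lem:round}(i), the $k$th summand of $S_3$ has $L_{2^k}$ norm at most $C\omega(2^k)(\Delta_k(x)+h)+\mathbf 1_{\{2^k<m\}}$.
\item By \eqref{eq:single}, $\|S_4\|_{L_{2^{k_0}}}\le C\omega(2^{k_0})$.
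\item The points $x$ and $y$ lie in one coarse class, so $|\E f(\bX_y^+)-\E f(\bX_x^+)|\le1$. By Lemma~\ref{lem:round}(iii), $S_5\le1+C\min(h^2\sqrt m,h\sqrt\kappa)$.
\end{enumerate}
As $x$ varies, at most $\exp(10\cdot2^k)$ random variables occur at level $k$. Lemma~\ref{lem:union}, together with \eqref{eq:geom} and \eqref{eq:sum}, shows that for all $x\in T$ simultaneously
$$
f(Ax)-\E f(Ax)\le C(1+\Xi)\Big[\omega(2^{k_0})+h\,\omega(2^{k_1})+\log m+\min(h^2\sqrt m,h\sqrt\kappa)\Big],
$$
where $\|\Xi\|_{L_p}\le C$. By \eqref{eq:param}, the bracket is at most $C[\omega(d)+\omega(p)+\Lambda\log m]$. To bound $\E f(Ax)-f(Ax)$, use the same decomposition with $X^-$ in place of $X^+$. Lemma~\ref{lem:round} now bounds $-S_2$ and $-S_5$ from above, and the other three estimates are two-sided.

It remains to consider $h>1$. Then $\Lambda=\kappa^{1/6}$ and $\kappa^{1/3}<\sqrt{\log m}$, so $\omega(\kappa)\le C\Lambda\log m$. No rounding is needed here. Take $\mathcal B_k=\mathcal A_k$, and let $k_0=k_1$ be the least integer with $2^{k_0}\ge d+p+\kappa$. Estimate $S_1$ as above, and note that $\E f(Ax)-\E f(Az)=\E S_1$. Estimate $f(Az)-\E f(Az)$ by \eqref{eq:single}. This gives the bound $C[\omega(d+p+\kappa)+\log m]$ and finishes the proof of Theorems~\ref{thm:mom} and~\ref{thm:main}. \qed

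\section{Proof of Theorem~\ref{thm:lower}}

\subsection{From separated marginals to a norm}

If the marginal laws are well separated, the distribution of the coordinates of $Ax$ reveals $x$. We construct a norm that first identifies $x$ and then tests $Ax$ against a direction reserved for $x$.

For use in Remark~\ref{rem:nonid}, we work in a slightly more general setting. The rows are independent, centered and isotropic, with sub-gaussian norms at most $K$. They are divided into $B$ blocks of equal size, and are identically distributed within each block. Outside that remark, $B=1$.

Give $\Omega:=\{1,\dots,B\}\times(0,1)$ the uniform probability measure. For $x\in S^{n-1}$, let $q_x(\beta,\cdot)$ be the quantile function of $|\ip{A_i}{x}|$, where $A_i$ is a row in block $\beta$. By isotropy, $q_x$ is a unit vector in $L_2(\Omega)$.

\begin{proposition}\label{prop:lower}
Let $T\subset S^{n-1}$ be finite, and put $t:=\sqrt{\log|T|}$. Assume that $\|q_x-q_y\|_{L_2}\ge\eta$ for all distinct $x,y\in T$, and that $\eta^2\sqrt m\ge CKt$. Then some norm with $b\le1$ satisfies
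$$
\E\sup_{x\in T}\big(\|Ax\|_E-\E\|Ax\|_E\big)\ge ct-CK^2\sqrt B .
$$
\end{proposition}

\begin{proof}
We may assume $|T|\ge2$. Then $\eta^2\le2$, and so $t\le\sqrt m$ because $K\ge1$. For $z\in\R^m$, let $Q_z(\beta,\cdot)$ be the quantile function of the empirical distribution of the numbers $|z_i|$ in block $\beta$. Thus $\|Q_z\|_{L_2}=\|z\|_2/\sqrt m$. The function
$$
N_y(z):=\sqrt m\,\ip{q_y}{Q_z}_{L_2(\Omega)}\le\|z\|_2
$$
is a norm: by the rearrangement inequality, it is the maximum of a weighted sum of the $|z_i|$ over permutations within the blocks. Given unit vectors $\theta_y\in\R^m$, $y\in T$, define
$$
\|z\|_E:=\max_{y\in T}\big(N_y(z)+|\ip{\theta_y}{z}|\big)\le2\|z\|_2 .
$$
We will prove the estimate for this norm, which can then be divided by $2$.

Put $e_x:=\|Q_{Ax}-q_x\|_{L_2}$. For $u,v\ge0$ we have $(u-v)^2\le|u^2-v^2|$. So $e_x^2$ is at most the average, over the blocks, of the $L_1$ distance between the empirical and true distribution functions of $\ip{A_i}{x}^2$. Each block has $m/B$ rows, and hence
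$$
\E e_x^2\le\sqrt{B/m}\int_0^\infty\big(2e^{-s/K^2}\big)^{1/2}ds\le CK^2\sqrt{B/m}.
$$
The variable $M_x:=\frac12\sqrt m\,(1+\|Ax\|_2^2/m)$ has mean $\sqrt m$, and
\begin{equation}\label{eq:polar}
N_y(Ax)=M_x-\tfrac12\sqrt m\,\|Q_{Ax}-q_y\|_{L_2}^2 .
\end{equation}
For $y\ne x$ we have $\|Q_{Ax}-q_y\|_{L_2}^2\ge\eta^2/2-e_x^2$. Therefore
$$
\|Ax\|_E\le M_x+\tfrac12\sqrt m\,e_x^2+|\ip{\theta_x}{Ax}|+\Big(\max_{y\in T}|\ip{\theta_y}{Ax}|-\tfrac14\eta^2\sqrt m\Big)_+ .
$$
Each $\ip{\theta_y}{Ax}$ has sub-gaussian norm at most $CK$. By the union bound and the assumption on $\eta$, the last term has mean at most $CK$. So for every choice of the $\theta_y$ and every $x\in T$,
\begin{equation}\label{eq:mean}
\E\|Ax\|_E\le\sqrt m+CK^2\sqrt B .
\end{equation}

Now let the $\theta_y$ be uniform on $S^{m-1}$, independent of each other and of $A$. Write $Ax=\|Ax\|_2u_x$ with $u_x$ a unit vector. The variables $\zeta_x:=|\ip{\theta_x}{u_x}|$ are i.i.d.\ and independent of $A$. Since $t\le\sqrt m$, the standard estimate for their maximum gives $ct/\sqrt m\le\E\max_x\zeta_x\le1$. Moreover,
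$$
\|Ax\|_E\ge(1+\zeta_x)N_x(Ax),\qquad\E N_x(Ax)\ge\sqrt m-CK^2\sqrt B,
$$
where the second inequality comes from \eqref{eq:polar}. Evaluating at the point that maximizes $\zeta_x$, we obtain
$$
\E_\theta\E_A\max_{x\in T}\|Ax\|_E\ge\sqrt m+ct-CK^2\sqrt B .
$$
We fix vectors $\theta_y$ for which this inequality holds and subtract \eqref{eq:mean}.
\end{proof}

\subsection{The example}

Let $N$ be a large integer. Let $\e_0,\dots,\e_N$ be independent signs, and let $I$ be uniform on $\{1,\dots,N\}$ and independent of them. Toss a fair coin to choose between
$$
v=\e_0\,(1+4I/N,\ e_I)\qquad\text{and}\qquad v=(0,\ \e_1,\dots,\e_N)
$$
in $\R\times\R^N$. Then $v$ is symmetric and $\|v\|_{\psi_2}\le C$. Since
$$
\E\ip{v}{(s,u)}^2\ge\tfrac12\big(s^2/2-\|u\|_2^2/N\big)+\tfrac12\|u\|_2^2,
$$
all eigenvalues of the covariance matrix $\Sigma$ of $v$ lie in $[1/4,C]$.

For $\sigma\in\{-1,1\}^N$, put $x_\sigma:=(1,\sigma/N)$. In the second outcome of the coin, $|\ip{v}{x_\sigma}|$ is at most $1$ and its law does not depend on $\sigma$. In the first, it equals $1+(4I+\sigma_I)/N$, which exceeds $1$ and increases with $I$. If $\sigma$ and $\sigma'$ differ in at least $N/4$ places, the squared $L_2$ distance between the quantile functions of $|\ip{v}{x_\sigma}|$ and $|\ip{v}{x_{\sigma'}}|$ is thus at least
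$$
\frac N4\cdot\frac1{2N}\cdot\frac4{N^2}=\frac1{2N^2}.
$$
By the Gilbert--Varshamov bound, there are $e^{cN}$ sign vectors that pairwise differ in at least $N/4$ places. The second moment $\E\ip{v}{x_\sigma}^2$ takes at most $CN^3$ values. After decreasing $c$, we may assume that it has the same value $\rho^2\in[1/2,C]$ for all our sign vectors.

Set $a:=\Sigma^{-1/2}v$, and let $T$ consist of the corresponding points $\Sigma^{1/2}x_\sigma/\rho$. Then $a$ is isotropic, $K\le C$ and $T\subset S^{n-1}$. Also $\gamma(T)\le C$, since the coordinates of every $x_\sigma$ have absolute values $1,1/N,\dots,1/N$. We have $\eta\ge c/N$ and $c\sqrt N\le t\le\sqrt N$. Proposition~\ref{prop:lower} applies with $N=\lfloor cm^{1/5}\rfloor$ and gives a deviation of at least $cm^{1/10}-C$. \qed

\section{Proof of Theorem~\ref{thm:iid}}\label{s:iid}

For the upper bounds we estimate $H(T)$ by means of characteristic functions. Suppose that $X,Y$ have fourth moments at most $C$, and that their characteristic functions satisfy $|\Phi_X-\Phi_Y|\le C\tau$ on $[-1/\tau,1/\tau]$, where $0<\tau<1$. Then
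\begin{equation}\label{eq:fourier}
W_2(X,Y)\le C\tau^{1/12}.
\end{equation}
Indeed, we also have $|\Phi_X(t)-\Phi_Y(t)|\le\min(C|t|,2)$. By Plancherel's identity,
$$
\int|F_X-F_Y|^2=\frac1{2\pi}\int|\Phi_X(t)-\Phi_Y(t)|^2\,\frac{dt}{t^2}\le C\tau .
$$
Using Cauchy--Schwarz on $[-\tau^{-1/2},\tau^{-1/2}]$ and the fourth moments outside this interval, we get $\int|F_X-F_Y|\le C\tau^{1/4}$. Interpolation between the $L_1$ and $L_4$ norms of $q_X-q_Y$ yields \eqref{eq:fourier}.

Below, $\tau$ is small, $L:=\log(1/\tau)$, and $\Phi_x$ is the characteristic function of $X_x$. To each $x\in B_2^n$ we attach a {\em record}, in such a way that vectors with the same record satisfy $|\Phi_x-\Phi_y|\le C\tau$ on $[-1/\tau,1/\tau]$. With $\tau=cm^{-12}$, the logarithm of the number of records then bounds $H(T)$, by \eqref{eq:fourier} and scaling.

\subsection{Random signs: the upper bound}

By Theorem~\ref{thm:mom}, part (a) follows if $\exp(\exp(C\sqrt L))$ records suffice. Here $\Phi_x(t)=\prod_j\cos(tx_j)$. This function is $1$-Lipschitz, so it is enough to consider $t=\pi\tau k$ for integers $|k|\le\tau^{-2}$.

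For every integer $k$, write $\tau kx_j=z_j(k)+r_j(k)$ with $z_j(k)\in\Z$ and $|r_j(k)|\le1/2$. Since $|\cos\pi r|\le e^{-r^2}$ for $|r|\le1/2$, we have $|\Phi_x(\pi\tau k)|\le\tau$ at all the relevant $k$ outside the set
$$
S:=\Big\{k\in\Z:\ |k|\le\tau^{-2},\ \sum_jr_j(k)^2\le L\Big\}.
$$

Call integers $k_1,\dots,k_D$ {\em $M$-dissociated} if no nontrivial combination $\sum c_ik_i$ with integer coefficients $|c_i|\le M$ vanishes. In that case the combinations with $0\le c_i\le M$ are distinct. If all $|k_i|\le\tau^{-3}$, it follows that $(M+1)^D\le2DM\tau^{-3}+1$, and so $D\le C+CL/\log(M+1)$. If the family is maximal within some set, then every element $k$ of that set satisfies
\begin{equation}\label{eq:relation}
c_0k=\sum_ic_ik_i\quad\text{for some integers }1\le c_0\le M,\ |c_i|\le M.
\end{equation}

{\em Step 1: the frequencies.} Choose a maximal $1$-dissociated family $s_1,\dots,s_D$ in $S$, and record it. We have $D\le CL$, so there are at most $\exp(CL^2)$ choices. By \eqref{eq:relation},
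$$
S\subset S':=\Big\{\sum_ic_is_i:\ c_i\in\{-1,0,1\}\Big\}\subset[-\tau^{-3},\tau^{-3}].
$$
Put $\rho_j:=\sum_i|r_j(s_i)|$. The distance to $\Z$ is subadditive, so $|r_j(k)|\le\rho_j$ for all $k\in S'$. Moreover, $\sum_j\rho_j^2\le D^2L\le CL^3$.

{\em Step 2: heavy coordinates.} Let $M:=\lceil e^{\sqrt L}\rceil$. Call $j$ {\em heavy} if $\rho_j>M^{-2}$, and {\em light} otherwise. There are at most $CL^3M^4\le1/\tau$ heavy indices. Record the list of heavy values $x_j$, without their positions, to precision $\tau^3$. This determines the product of the heavy factors of $\Phi_x$ up to $C\tau$ at the relevant frequencies. There are at most $\exp(CL^4M^4)$ choices.

{\em Step 3: signs.} For $k\in S'$, the product of the light factors of $\Phi_x(\pi\tau k)$ equals
$$
(-1)^{\sum_{j\text{ light}}z_j(k)}\,e^{G(k)},\qquad G(k):=\sum_{j\text{ light}}\log\cos\pi r_j(k)\in[-CL^3,0].
$$
If $k=\sum c_is_i$ with $c_i\in\{-1,0,1\}$ and $j$ is light, then $z_j(k)=\sum c_iz_j(s_i)$, because $\rho_j<1/2$. The sign is therefore determined by the parities of the $D$ numbers $\sum_{j\text{ light}}z_j(s_i)$. We record these parities.

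{\em Step 4: the function $G$.} Choose a maximal $M$-dissociated family $k_1,\dots,k_q$ in $S'$, so that $q\le C\sqrt L$. For each $k\in S'$, fix a relation \eqref{eq:relation} and put $u(k):=(c_i/c_0)_{i\le q}\in\R^q$. We make these choices by a rule that depends on $S'$ only.

For light $j$, the number $c_0r_j(k)-\sum_ic_ir_j(k_i)$ is an integer of absolute value at most $(q+1)/M<1$. Hence it vanishes, which means that
$$
r_j(k)=\sum_{i\le q}u_i(k)\,r_j(k_i).
$$
The function $\log\cos\pi z$ is analytic and bounded on the disc $|z|\le1/4$. Replacing it by its Taylor polynomial of degree $\ell:=\lceil3\sqrt L\rceil$ changes $G(k)$ by at most
$$
C\sum_{j\text{ light}}(4\rho_j)^{\ell+1}\le CL^3M^{-(\ell-1)}\le\tau .
$$
Thus $G$ is uniformly within $\tau$ of the space of functions $k\mapsto P(u(k))$ on $S'$, where $P$ is a polynomial of degree at most $\ell$ in $q$ variables. This space depends only on $S'$, and its dimension is at most $\binom{q+\ell}{q}\le e^{C\sqrt L}$. By the volumetric bound, its ball of radius $CL^3$ in the supremum norm has a $\tau$-net of size at most $\exp(CLe^{C\sqrt L})$. Record an element of the net within $2\tau$ of $G$.

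The record determines $\Phi_x(\pi\tau k)$ up to $C\tau$ for all $|k|\le\tau^{-2}$. The total number of records is at most $\exp(\exp(C\sqrt L))$, which proves (a). \qed

\subsection{Random signs: the lower bound}\label{s:signlower}

Let $D$ be a large integer, and put $N:=2^D$, $n:=N/2$ and $Q:=2N$. To each subset $v\subset\{1,\dots,D\}$, assign an independent sign $\e_v$ and the weight
$$
w_v:=Q^D+\sum_{l\in v}Q^{l-1}.
$$
For a family $\cF$ of $n$ such subsets, consider
$$
S_\cF:=\sum_{v\in\cF}w_v\e_v=Q^DY_0+\sum_{l=1}^DQ^{l-1}Y_l,\qquad Y_0:=\sum_{v\in\cF}\e_v,\quad Y_l:=\sum_{v\in\cF,\ v\ni l}\e_v .
$$
The $Y_l$ are integers with $|Y_l|<Q/2$, so the value of $S_\cF$ determines the vector $Y=(Y_0,\dots,Y_D)$.

We claim that distinct families $\cF,\cF'$ give well separated laws. Let $v$ be an element of their symmetric difference that is maximal under inclusion. List the variables $Y_l$, $l\in v$, and add one or two copies of $Y_0$ to make the length $s\le D+2$ of the list even. By multilinearity and independence, the joint cumulant of this list equals
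$$
c_s\cdot|\{u\in\cF:\ u\supseteq v\}|,
$$
where $c_s$ is the $s$th cumulant of a random sign. All Taylor coefficients of $\log\cosh$ of positive even order are nonzero, so $c_s\ne0$. By maximality of $v$, the counts for $\cF$ and $\cF'$ differ. Hence some mixed moment of $Y$ of order at most $D+2$ differs for the two families.

These moments are integers, and the corresponding monomials are bounded by $N^{D+2}$. So under any coupling, the integers $S_\cF$ and $S_{\cF'}$ differ with probability at least $\frac12N^{-D-2}$. Consequently
$$
W_2(S_\cF,S_{\cF'})\ge e^{-CD^2}.
$$

There are at least $2^N/(N+1)$ families, and $\sum_{v\in\cF}w_v^2$ is an integer not exceeding $e^{CD^2}$. So at least $2^{N/2}$ families share one value $\rho^2$ of this sum. Let $T\subset S^{n-1}$ consist of their weight vectors, listed in increasing order and divided by $\rho$. We have $\rho\ge Q^D\sqrt n$ and $0\le w_v-Q^D\le2Q^{D-1}$. Thus $T$ lies within distance $2/Q$ of a single point of $B_2^n$, and $\gamma(T)\le1+2\sqrt n/Q\le2$.

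For symmetric laws, coupling with a common sign shows that $\|q_x-q_y\|_{L_2}\ge W_2(X_x,X_y)$. So we may take $\eta=e^{-CD^2}$ in Proposition~\ref{prop:lower}, while $c2^{D/2}\le t\le2^{D/2}$. Its hypothesis holds for $D=\lfloor c\sqrt{\log m}\rfloor$, and (b) follows. \qed

\subsection{Entries with a density}

In this subsection, constants may depend on $\xi$. Let $\varphi$ be the characteristic function of $\xi$. Since $\xi$ has a density, $|\varphi(s)|\le\exp(-c\min(s^2,1))$ for real $s$. Since $\xi$ is centered and sub-gaussian, there is $\rho\in(0,1)$ such that $\log\varphi$ is analytic, with $|\log\varphi(z)|\le C|z|^2$, on the disc $|z|\le4\rho$.

For each $u=1,2,4,\dots$ up to $1/\tau$, consider the band $u\le|t|\le2u$, extended to $|t|\le2$ when $u=1$. If $\sum_j\min(u^2x_j^2,1)>L/c$, which cannot happen for $u=1$, then $|\Phi_x|\le\tau$ on the band. We record only this fact.

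Otherwise, at most $CL$ coordinates satisfy $u|x_j|>\rho$, and we record their values to precision $\tau^3$. The remaining factors of $\Phi_x(t)$ have product $\exp G(t/u)$, where
$$
G(z):=\sum_{j:\ u|x_j|\le\rho}\log\varphi(zux_j).
$$
This function is analytic and bounded by $CL$ on $|z|\le4$, and $\operatorname{Re}G\le0$ on the real axis. Its first $CL$ Taylor coefficients, recorded to precision $\tau^C$, determine it up to $\tau$ on $|z|\le2$.

There are $\exp(CL^2)$ choices for each of at most $CL$ bands. So $H(T)\le C\log^3m$, and (c) follows from Theorem~\ref{thm:mom}. \qed

\section{Further thoughts}

We close with four examples showing that the hypotheses and the form of our results are needed, and with two questions.

\begin{remark}[Rotation invariance]\label{rem:rot}
Fix a symmetric, isotropic, sub-gaussian vector $a$ in $\R^n$, $n\ge2$, that is not rotation invariant. The map $x\mapsto q_x$ is continuous on the connected set $S^{n-1}$, and it is not constant, by the Cram\'er--Wold theorem. So for small $\eta$ its image contains $\lfloor c(a)/\eta\rfloor$ points that are $\eta$-separated. With $\eta=m^{-1/5}$ and $m$ large, Proposition~\ref{prop:lower} gives a deviation of at least $c\sqrt{\log m}$, while $\gamma(T)\le\sqrt n$. Hence \eqref{eq:gauss} fails for $a$, even with a constant depending on its distribution.
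\end{remark}

\begin{remark}[The logarithm in the first term]\label{rem:log}
This is a variant of the example in \cite{HT}. Let $1\le s\le m$ be an integer, and put $q:=s/(100m)$ and $R:=\sqrt{\log(1/q)}$. Take i.i.d.\ symmetric entries whose absolute value is $R$ with probability $q$ and $1$ otherwise. Their variance and sub-gaussian norm are of order one, so a rescaling makes the matrix isotropic. Let $T$ be the standard basis in dimension $n=\lceil e^{5s}\rceil$, so that $d(T)$ is of order $s$. Let $\|z\|_E$ be the Euclidean norm of the $s$ largest coordinates of $z$ in absolute value.

A column has at least $s$ entries of size $R$ with probability at least $\binom msq^s(1-q)^m\ge e^{-5s}$. So with probability at least $1/2$, some column has norm $R\sqrt s$. The mean norm of a column is at most $(s+R^2s/100)^{1/2}\le R\sqrt s/2$. The deviation is thus at least $c\gamma(T)\sqrt{\log(e+m/d(T))}$.
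\end{remark}

\begin{remark}[Rows with different laws]\label{rem:nonid}
Fix $R$ distinct symmetric laws on $[-2,2]$ with variance one, where $R$ is a large absolute constant. Let $m=B^3$. Choose at least $(\sqrt R/2)^B$ words $\sigma\in\{1,\dots,R\}^B$ at mutual Hamming distance at least $B/2$. Form a matrix with independent entries that has one column of signs and one column for each word. In block $\beta$, the entries of column $\sigma$ follow law number $\sigma_\beta$.

Let $T$ consist of the vectors $(e_0+\delta e_\sigma)/\sqrt{1+\delta^2}$, where $\delta\le1/2$. If $\e$ is a sign and $\xi$ follows one of our laws, then $|\e+\delta\xi|$ has the law of $1+\delta\xi$. Hence $\eta\ge c(R)\delta$. For $\delta=C(R)/\sqrt B$ and $B$ large, Proposition~\ref{prop:lower} gives a deviation of at least $\sqrt B=m^{1/6}$, although $\gamma(T)\le C$. So Theorem~\ref{thm:main} requires identically distributed rows.
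\end{remark}

\begin{remark}[General i.i.d.\ entries]
No subpolynomial bound holds uniformly over bounded i.i.d.\ entries. Let $N$ be large and even, and put $\theta:=N^{-3}$. Let $\xi:=\e(1+\theta\chi)$, where $\e$ is a sign and $\chi$ is an independent Bernoulli variable with mean $\theta$. For $J\subset\{1,\dots,N\}$ of size $N/2$, put $S_J:=\sum_{j\in J}(N^2+j)\xi_j\in\theta\Z$. The probability that $S_J\in\Z\pm\theta(N^2+j)$ is at least $\theta/2$ if $j\in J$, and at most $(N\theta)^2=\theta/N$ otherwise. These laws are therefore $N^{-C}$-separated in $W_2$. Normalizing as in Section~\ref{s:signlower} and taking $N$ to be a small power of $m$, we obtain a deviation of at least $m^c$ on a set with $\gamma(T)\le2$.
\end{remark}

We do not know whether the factor $\sqrt{\log(e+m/d(T))}$ can be removed from Theorem~\ref{thm:iid}(a). The example in Remark~\ref{rem:log} does not apply to signs, and the factor enters our proof only through the truncation \eqref{eq:trunc}. We also leave open whether the exponent $1/6$ of the Dvoretzky dimension in Theorem~\ref{thm:main} is optimal when $\kappa$ is much smaller than $m$.

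\end{document}
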